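# The non-projective part of the modular Lie module

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the two conjectures of Bryant, Lim and Tan on modular Lie modules and Lie powers, with an exponential error term that is uniform in the characteristic. We also determine the vertices and sources of all indecomposable summands of all Lie modules, answering questions of Bryant, Danz, Erdmann and Müller.

## 1. Introduction

Let $F$ be a field of characteristic $p>0$. Throughout, $1$ counts as a power of $p$. The Lie module $\mathrm{Lie}(n)$ is the multilinear part of the free Lie algebra on $x_1,\dots,x_n$. It is an $FS_n$-module of dimension $(n-1)!$, and it is projective exactly when $p\nmid n$. Write
$$\mathrm{Lie}(n)=\mathrm{Lie}^{\max}(n)\oplus \mathrm{Lie}^{\mathrm{pf}}(n),$$
where the first summand is projective and the second has no nonzero projective summand. Let $L^n(V)\subseteq V^{\otimes n}$ be the $n$th Lie power of a vector space $V$.

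The modules $\mathrm{Lie}^{\max}(n)$ govern the natural coalgebra decompositions of tensor algebras, and hence the natural decompositions of loop suspensions (Selick–Wu [SW]).

### Previous results

**Size.** Bryant, Lim and Tan [BLT], settling a conjecture of Erdmann and Tan, proved two statements as $n\to\infty$ *through integers that are not powers of $p$*:

- $\dim \mathrm{Lie}^{\max}(n)/\dim \mathrm{Lie}(n)\to1$.
- For $2\le\dim V<\infty$, a common direct summand of $L^n(V)$ and $V^{\otimes n}$ occupies a proportion of $L^n(V)$ tending to $1$.

They conjectured that both hold without the restriction on $n$. Their construction gives the zero module for $n=p^k>1$. Its error for $n=pm$ with $p\nmid m$ is only polynomially small: it equals $m^{1-p}$ for Lie modules.

The non-principal block components of $\mathrm{Lie}(n)$ are projective and are known [BE]. Combined with Rostam's limit law for cores [Ro], this gives a route to the bare limit for $\mathrm{Lie}(p^k)$, although I have not seen this noted. That route says nothing inside the principal block. It also fails for Lie powers: when $p=\dim V=2$ and $n$ is even, all of $V^{\otimes n}$ lies in the principal block.

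**Structure.** The non-projective summands, with their vertices and sources, are known when $p^2\nmid n$ [ES, LT]. The complexity of $\mathrm{Lie}(n)$ is known for all $n$ [CHN]. Bryant, Danz, Erdmann and Müller [BDEM] reduced the problem of vertices and sources to prime powers and settled $n=4,8,9$, the last two by computer. They asked whether $\mathrm{Lie}^{\mathrm{pf}}(p^k)$ is always indecomposable, whether it is an endo-$p$-permutation module with regular elementary abelian vertices, and what the Dade class of its source is.

### New results

**Theorem A.** There are absolute constants $K$ and $\theta<1$ with the following property. For every $F$ and $n$, there is a projective submodule $C(n)\subseteq \mathrm{Lie}(n)$ such that:

1. $\dim C(n)\ge(1-K\theta^n)\dim \mathrm{Lie}(n)$.
2. For $2\le\dim V<\infty$, the space $C^n(V)=V^{\otimes n}\otimes_{FS_n}C(n)$ is a natural direct summand of both $L^n(V)$ and $V^{\otimes n}$, and
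$$\dim C^n(V)\ge(1-K\theta^n)\dim L^n(V).$$

By naturality, the splittings respect any group acting on $V$. So both conjectures of [BLT] hold.

For $p^k\mid n$, let $E_k\le S_n$ be an elementary abelian group of order $p^k$ acting freely on $\{1,\dots,n\}$. It is unique up to conjugacy. For $R<E_k$, let $\Omega_{E_k/R}$ be the kernel of the augmentation $F[E_k/R]\to F$, and define $r(R)$ by $|E_k:R|=p^{r(R)}$.

**Theorem B.** Let $F$ be algebraically closed and let $n\ge2$.

1. $\mathrm{Lie}(n)$ is an endo-$p$-permutation module, that is, $\mathrm{End}_F\,\mathrm{Lie}(n)$ is a $p$-permutation module. Every indecomposable summand of $\mathrm{Lie}(n)$ has some $E_k$ as a vertex.
2. The indecomposable summands with vertex $E_k$ are in multiplicity-preserving bijection with the indecomposable summands of $\mathrm{Lie}^{\max}(n/p^k)$.
3. These summands all have the same source. It is an endo-permutation module whose class in the Dade group of $E_k$ is
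$$\sum_{R<E_k}\ \prod_{i=1}^{r(R)-1}(1-p^i)\cdot[\Omega_{E_k/R}].$$
4. $E_k$ occurs as a vertex if and only if $(p,n/p^k)\notin\{(2,2),(2,4),(3,3)\}$.

In particular, for $k\ge1$ the module $\mathrm{Lie}^{\mathrm{pf}}(p^k)$ has exactly one indecomposable summand with regular vertex. It is itself indecomposable if and only if $k=1$ or $p^k\in\{4,8,9\}$. Thus the previously known cases are the only indecomposable ones.

### Method

We present one classical freeness step using the approach of Livernet, Mesablishvili and Wisbauer to rigidity theorems [LMW]. They derive freeness from the invertibility of the Galois map of an entwined monad and comonad, and they prove invertibility by triangularity. The argument needs no idempotents and no denominators, so it is available in characteristic $p$.

Section 2 applies this argument to subalgebras of the tensor algebra. Section 3 uses the eigenvalues of a composite of coproduct and product. Together they produce a free subalgebra on projective generators that contains $\mathrm{Lie}(n)$ whenever $n$ is not a power of $p$. The conclusions of these two sections are forms of known theorems, credited below.

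The main new step controls the missing degrees. Freeness forces the coefficients of a certain series to decrease, while its logarithm is essentially supported on the powers of $p$. These two properties force exponential decay (Section 4).

Theorem B also uses the fixed-point theorem of Arone and Brantner for the partition complex.

## 2. Rigidity

A *species* $M$ assigns a finite-dimensional vector space $M[I]$ to each finite set $I$, functorially in bijections. We call $|I|$ the *arity* and write $M(n)=M[\{1,\dots,n\}]$. The tensor product is
$$(M\otimes N)[I]=\bigoplus_{I=J\sqcup J'}M[J]\otimes N[J'].$$
Call $M$ *projective* if every $M(n)$ is a projective $FS_n$-module. Tensor products of projective species are projective. We use throughout that projective $FS_n$-modules are injective.

Let $T[I]$ have as basis the words containing each letter $x_i$, $i\in I$, exactly once. Thus $T(n)\cong FS_n$. The species $T$ is a bialgebra under concatenation and the coproduct $\Delta t=\sum t'\otimes t''$ that makes the letters primitive. All elements of $\mathrm{Lie}\subseteq T$ are primitive.

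Fix a subspecies $Q\subseteq\mathrm{Lie}$. Let $\mathfrak b$ be the Lie subalgebra and $B$ the unital subalgebra that it generates. Then $B$ is a sub-bialgebra. Write $B^+$ and $T^+$ for the parts of positive arity.

Filter $T$ by the spans of products of at most $r$ Lie elements. Choose bases of the spaces $\mathrm{Lie}[J]$ extending bases of the $\mathfrak b[J]$. By the Poincaré–Birkhoff–Witt (PBW) theorem, the ordered products form a basis of $T[I]$, and those with all factors in $\mathfrak b$ form a basis of $B[I]$. For the induced filtration on $B$, this gives
$$\operatorname{gr}T[I]=\bigoplus\ \bigotimes_{j}\mathrm{Lie}[I_j],\qquad \operatorname{gr}B[I]=\bigoplus\ \bigotimes_{j}\mathfrak b[I_j],\tag{1}$$
where both sums run over the set partitions $\{I_1,\dots,I_r\}$ of $I$. In particular, $B\cap\mathrm{Lie}=\mathfrak b$.

For the proofs in this section we forget the symmetric group actions and regard species as families indexed by the finite subsets of $\mathbb N$. Let $\pi:T\to A=T/TB^+$ be the quotient map. Then $A$ is a left $T$-module coalgebra.

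On left $B$-modules, consider the monad $T\otimes_B-$ and the comonad $A\otimes-$, with $B$ acting diagonally on the latter. They are entwined by
$$t\otimes a\otimes m\longmapsto\sum t'a\otimes t''\otimes m,$$
and $m\mapsto\pi(1)\otimes m$ is a grouplike morphism. For a left $T$-module $M$, the Galois map of [LMW, Theorem 4.1] is
$$\gamma_M:T\otimes_BM\to A\otimes M,\qquad t\otimes m\mapsto\sum\pi(t')\otimes t''m.$$
It is well defined because $(\pi\otimes1)\Delta(tb)=\sum\pi(t')\otimes t''b$ for $b\in B$.

**Proposition 2.1.** Every $\gamma_M$ is bijective, and $T\cong A\otimes B$ as a right $B$-module.

*Proof.* Choose linear sections $s:A[I]\to T[I]$ of $\pi$. Define $\Phi:A\otimes B\to T$ by $\Phi(a\otimes b)=s(a)b$. Since $T=s(A)+TB^+$, induction on arity shows that $\Phi$ is surjective. Hence so is
$$\sigma_M:A\otimes M\to T\otimes_BM,\qquad a\otimes m\mapsto s(a)\otimes m.$$
Now $\gamma_M\sigma_M(a\otimes m)$ equals $a\otimes m$ plus terms whose first factor has smaller arity. So $\gamma_M\sigma_M$ is unitriangular, and both $\sigma_M$ and $\gamma_M$ are bijective. Finally, $\sigma_T(a\otimes b)=\Phi(a\otimes b)\otimes1$, so $\Phi$ is injective. ∎

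Thus $T\otimes_B-$ is exact and faithful, hence comonadic. By [LMW, Theorem 4.1], it is an equivalence from $B$-modules to mixed bimodules. We apply this functor to the relations among the generators of $B$.

**Proposition 2.2.** If $Q\cap(B^+)^2=0$, then multiplication $\bigoplus_{r\ge0}Q^{\otimes r}\to B$ is an isomorphism of species.

*Proof.* Let $R_B$ and $R_T$ be the kernels of the multiplication maps $B\otimes Q\to B$ and $T\otimes Q\to T$. The hypothesis gives $R_B\subseteq B^+\otimes Q$. Applying $T\otimes_B-$ to the exact sequence $0\to R_B\to B\otimes Q\to B$ gives
$$R_T=T\cdot R_B\subseteq T^+\otimes Q.$$
Suppose $\kappa\in R_T$ is nonzero of least arity. Group its terms by their first letter, writing $\kappa=\sum_i x_i\kappa_i$ with $\kappa_i\in T\otimes Q$. Words with different first letters are linearly independent, so each $\kappa_i$ lies in $R_T$. By minimality they all vanish, a contradiction.

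Hence $B\otimes Q\to B^+$ is bijective. The result follows by induction on arity, since multiplication is equivariant. ∎

These two propositions are species forms of the freeness theorems of Milnor–Moore and Shirshov–Witt.

## 3. Projective generators

**Lemma 3.1.** Let $\lambda_1,\dots,\lambda_r$ be positive integers with sum $n$. If $\prod_i(1+z^{\lambda_i})=1+z^n$ in $\mathbb F_p[z]$, then every $\lambda_i$ has the same prime-to-$p$ part as $n$.

*Proof.* Write $n=p^am$ and $\lambda_i=p^{a_i}m_i$, with $m$ and the $m_i$ prime to $p$. Then
$$\prod_i(1+z^{m_i})^{p^{a_i}}=(1+z^m)^{p^a}.$$
Each $1+z^{m_i}$ is separable, so it divides $1+z^m$, and $m_i\le m$.

Let $\zeta$ be a root of unity of order $2m$ if $p$ is odd, and of order $m$ if $p=2$. It is a root of $1+z^{m_i}$ exactly when $m_i=m$. Comparing multiplicities of $\zeta$ gives $\sum_{m_i=m}p^{a_i}=p^a$. So the $\lambda_i$ with $m_i=m$ already sum to $n$. ∎

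The next result is a form of theorems of Selick–Wu [SW] and Li–Lei–Wu [LLW]. The operator in our proof belongs to the descent algebra, which was applied to modular Lie powers in [ES].

**Proposition 3.2.** There is a projective subspecies $Q\subseteq\mathrm{Lie}$ such that:

- $Q(n)=0$ when $n$ is a power of $p$;
- $\mathfrak b(n)=\mathrm{Lie}(n)$ when $n$ is not a power of $p$;
- $B\cong\bigoplus_{r\ge0}Q^{\otimes r}$ by multiplication.

*Proof.* We construct $Q(n)$ by induction. Let $\mathfrak b'$ and $B'$ be the Lie algebra and the algebra generated by the $Q(j)$ with $j<n$. If $n$ is a power of $p$, put $Q(n)=0$. Otherwise we show below that $\mathrm{Lie}(n)/\mathfrak b'(n)$ is projective, and we choose $Q(n)$ with
$$\mathrm{Lie}(n)=\mathfrak b'(n)\oplus Q(n).\tag{2}$$
By (1), this choice gives $Q(n)\cap B'(n)=0$. Since $B'(n)$ is the span of all products of at least two generators in arity $n$, the hypothesis of Proposition 2.2 holds at every stage and for the final $Q$.

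So let $n$ not be a power of $p$. By induction and Proposition 2.2, $B'(n)$ is projective. Hence $W=T(n)/B'(n)$ is projective. Give $W$ the quotient filtration. Its first term is $W_1=\mathrm{Lie}(n)/\mathfrak b'(n)$.

Extend scalars to $F(z)$ and define
$$\Theta(t)=\sum z^{|t'|}\,t't''\qquad(t\in T(n)),$$
where $|t'|$ denotes arity. This operator commutes with $S_n$ and preserves $B'(n)$. If $y_1,\dots,y_r$ are Lie elements of arities $\lambda_1,\dots,\lambda_r$, then
$$\Theta(y_1\cdots y_r)\equiv\prod_i(1+z^{\lambda_i})\;y_1\cdots y_r$$
modulo shorter products. This holds because the $y_i$ are primitive and commute modulo shorter products.

By (1), $\operatorname{gr}W$ is a direct sum of pieces indexed by set partitions. By induction, a piece with at least two blocks vanishes unless some block has size a power of $p$. For such a partition, Lemma 3.1 shows that the scalar above differs from $1+z^n$.

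Therefore $\Theta-(1+z^n)$ vanishes on $W_1$ and is invertible on $W/W_1$. Its image is a complement to $W_1$ in $W$. Thus $W_1$ is projective over $F(z)S_n$. Projectivity descends along field extensions, so $\mathrm{Lie}(n)/\mathfrak b'(n)$ is projective over $FS_n$. ∎

We fix this $Q$ from now on.

## 4. Monotone series with lacunary logarithm

**Lemma 4.1.** There is an absolute constant $\tau>1$ with the following property. Let $p$ be a prime, and suppose that
$$\sum_{n\ge0}a_nx^n=\exp\Big(\sum_{n\ge1}u_n\frac{x^n}{n}\Big),$$
where

- (i) $0\le u_n\le1$ for all $n$;
- (ii) $u_n\le2^{-n/2}$ when $n$ is not a power of $p$;
- (iii) $a_0\ge a_1\ge a_2\ge\cdots$.

Then $u_n\le2\tau^{-n}$ and $a_n\le e^{10}\tau^{-n}$ for all $n$.

*Proof.* Choose $N_0\ge4$ such that
$$e^{10}\Big(\frac{8(2\log_2N+6)}{N}+2^{-N/8}\Big)\le1\qquad\text{for all }N\ge N_0.\tag{3}$$
Put $\tau=2^{1/N_0}$, $U_n=u_n\tau^n$ and $\alpha_n=a_n\tau^n$. These numbers are nonnegative, and differentiation gives
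$$n\alpha_n=\sum_{j=1}^nU_j\alpha_{n-j}.\tag{4}$$

We prove $U_N\le2$ by induction on $N$. For $N\le N_0$ this follows from (i). If $N$ is not a power of $p$, then (ii) gives the stronger bound $U_N\le2^{-N/4}$.

Let $N>N_0$ be a power of $p$. There are at most $\log_2N$ smaller powers of $p$, and $\sum_{j\ge1}2^{-j/4}<6$. So the induction hypothesis gives
$$\sum_{j<N}U_j\le2\log_2N+6,\qquad\sum_{j<N}\frac{U_j}{j}\le 4+6=10.$$
The $\alpha_i$ with $i<N$ depend only on the $U_j$ with $j<N$. Hence
$$\sum_{i<N}\alpha_i\le\exp\Big(\sum_{j<N}\frac{U_j}{j}\Big)\le e^{10}.\tag{5}$$
By (4), it follows that $\alpha_i\le2e^{10}/i$ for $1\le i<N$.

Now apply (4) with $n=N-1$, and split the sum in two.

- If $j\le N/2$, then $N-1-j\ge N/4$, so $\alpha_{N-1-j}\le8e^{10}/N$.
- If $N/2<j<N$, then $j$ is not a power of $p$, so $U_j\le2^{-N/8}$.

Together with (3) and (5), this gives
$$(N-1)\alpha_{N-1}\le(2\log_2N+6)\frac{8e^{10}}N+2^{-N/8}e^{10}\le1.$$
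Using (4) and then (iii),
$$U_N\le N\alpha_N\le\tau N\alpha_{N-1}\le\frac{\tau N}{N-1}\le2.$$
This completes the induction. The bound on $a_n$ follows from (5), which now holds for arbitrarily large $N$. ∎

## 5. Proof of Theorem A

We prove both parts together. For an $FS_n$-module $M$, put $M(V)=V^{\otimes n}\otimes_{FS_n}M$. Extended additively to species, this construction preserves tensor products and sends $T$ to the tensor algebra $T(V)$. Define the *weight* of $M$ in one of two ways:
$$\text{Case I: }\ \|M\|=\frac{\dim M}{n!},\qquad\quad\text{Case II: }\ \|M\|=\frac{\dim M(V)}{d^n},\quad d=\dim V\ge2.$$
Both weights are additive, and multiplicative for the tensor product of species.

### Step 1. The subalgebra is large

Put $q(x)=\sum_n\|Q(n)\|x^n$. Since $B$ is free on $Q$, we have $\sum_n\|B(n)\|x^n=1/(1-q(x))$. Define $u_n$ by
$$\log\frac1{1-q(x)}=\sum_{n\ge1}(1-u_n)\frac{x^n}n.\tag{6}$$
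Then
$$\exp\Big(\sum_{n\ge 1}u_n\frac{x^n}n\Big)=\frac{1-q(x)}{1-x}=\sum_{n\ge 0}a_nx^n,\qquad a_n=1-\sum_{j\le n}\|Q(j)\|.$$
So hypothesis (iii) of Lemma 4.1 holds. We check (i) and (ii).

In Case I, formula (1) and the exponential formula give $1-u_n=\dim\mathfrak b(n)/(n-1)!$. Thus $0\le u_n\le1$, and $u_n=0$ unless $n$ is a power of $p$.

In Case II, each $B(n)$ is a direct summand of $T(n)$. So $B(V)$, the free associative algebra on $Q(V)$, embeds in $T(V)$. The Lie subalgebra $\mathfrak h\subseteq\bigoplus_j L^j(V)$ generated by $Q(V)$ is therefore free, with enveloping algebra $B(V)$.

If $j$ is not a power of $p$, then $[x_1,\dots,x_j]\in\mathfrak b(j)$. Substituting vectors for the letters shows that $\mathfrak h_j=L^j(V)$.

By PBW, $1/(1-q(x))=\prod_j(1-(x/d)^j)^{-\dim\mathfrak h_j}$. Taking logarithms and using Witt's identity $\sum_{j\mid n}j\dim L^j(V)=d^n$, we get
$$u_n=d^{-n}\sum_{j\mid n}j\big(\dim L^j(V)-\dim\mathfrak h_j\big)\in[0,1].$$
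Only divisors of the $p$-part $n_p$ of $n$ contribute. If $n$ is not a power of $p$, this gives $u_n\le d^{\,n_p-n}\le2^{-n/2}$.

In both cases, Lemma 4.1 yields
$$u_n\le2\tau^{-n}.\tag{7}$$

### Step 2. Indecomposable generators have small weight

Write $Q=\bigoplus_iQ_i$, where $Q_i$ is an indecomposable projective module concentrated in arity $n_i$. Put $\rho=(3/4)^{1/5}$. We claim that
$$\|Q_i\|\le\rho^{n_i}.\tag{8}$$

Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Since $n_i$ is not a power of $p$, we have $n_i\ge\ell$. So $S_{n_i}$ contains $s=\lfloor n_i/\ell\rfloor\ge n_i/5$ disjoint $\ell$-cycles. Let $f_1,\dots,f_s$ be their averaging idempotents.

Choosing $f_a$ or $1-f_a$ for each $a$ and multiplying gives orthogonal idempotents with sum $1$. By Krull–Schmidt, $Q_i$ is isomorphic to a summand of $FS_{n_i}f$ for one such product $f$.

The weight of $FS_{n_i}f$ is a product of $s$ factors, each equal to $\nu$ or $1-\nu$. In Case I, $\nu=1/\ell$. In Case II, counting necklaces gives
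$$\nu=\frac{d^\ell+(\ell-1)d}{\ell d^\ell}.$$
In both cases $1/3\le\nu\le3/4$. So the weight is at most $(3/4)^s$, which proves (8).

### Step 3. The projective submodule

Totally order the indices $i$. For a word $w=i_1\cdots i_r$, put $Q_w=Q_{i_1}\otimes\cdots\otimes Q_{i_r}$, and let $n_w$ be its arity. Then $B=\bigoplus_wQ_w$.

For a Lyndon word $w$, the standard bracketing defines an equivariant map $\beta_w:Q_w\to\mathfrak b$. It satisfies
$$\beta_w(y)\in y+\bigoplus_{w'>w}Q_{w'},$$
where $w'$ runs over the lexicographically larger rearrangements of $w$. As in [Re, Theorem 5.1], this follows by induction from the standard factorisation $w=w_1w_2$ and the inequality $w_2w_1>w_1w_2$.

Consequently $\bigoplus_{w\text{ Lyndon}}Q_w\to\mathrm{Lie}$ is injective. Let $C(n)$ be its image in arity $n$. This module is projective, so it is a direct summand of $T(n)$. Hence $C^n(V)$ is a natural direct summand of $V^{\otimes n}$. It lies in $L^n(V)$, so it is a natural direct summand of $L^n(V)$ too.

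Put $c_n=\|C(n)\|$. Every word is uniquely a non-increasing product of Lyndon words, so
$$\frac1{1-q(x)}=\prod_{w\text{ Lyndon}}\big(1-\|Q_w\|x^{n_w}\big)^{-1}.$$
Comparing with (6) gives
$$\frac{1-u_n}n=c_n+\sum_{j\mid n,\ j\ge2}\ \frac1j\sum_{\substack{w\text{ Lyndon}\\ n_w=n/j}}\|Q_w\|^j.$$
In particular, $c_n\le1/n$ for all $n$. By (8), the term indexed by $j$ is at most
$$\frac1j\,\rho^{(j-1)n/j}\,c_{n/j}\le\frac{\rho^{n/2}}n.$$
With (7), we obtain
$$nc_n\ge1-2\tau^{-n}-n\rho^{n/2}\ge1-K\theta^n$$
for absolute constants $K$ and $\theta<1$.

In Case I, $\dim C(n)/\dim\mathrm{Lie}(n)=nc_n$. In Case II, $\dim L^n(V)\le d^n/n$, so $\dim C^n(V)/\dim L^n(V)\ge nc_n$. This proves Theorem A. ∎

The proof also bounds the minimal coalgebra retract $A^{\min}(V)$ of Selick and Wu.

**Corollary 5.1.** If $\dim V=d\ge2$, then $\dim A^{\min}_n(V)\le e^{10}(d/\tau)^n$.

*Proof.* By [SW], $A^{\min}(V)\cong F\otimes_{B^{\max}(V)}T(V)$, where the subalgebra $B^{\max}(V)$ contains $L^j(V)$ whenever $j$ is not a power of $p$. So $A^{\min}(V)$ is a quotient of $F\otimes_{B(V)}T(V)$. By PBW, the latter has dimension $a_nd^n$ in degree $n$, with $a_n$ as in Case II. Apply Lemma 4.1. ∎

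## 6. Proof of Theorem B

Let $F$ be algebraically closed. We show that the partition complex gives an endosplit $p$-permutation resolution of $\mathrm{Lie}(n)$, in Rickard's sense. The general criterion for this appears in Miller [Mi], and the passage from fixed-point dimensions to Dade classes in Yalçın [Ya]. We include the arguments needed.

For a $p$-subgroup $P$ of a finite group $G$, write
$$\mathrm{Br}_PM=M^P\Big/\sum_{R<P}\mathrm{Tr}_R^P(M^R).$$
We have $\mathrm{Br}_PF[X]=F[X^P]$ for a finite $G$-set $X$. On $p$-permutation modules, $\mathrm{Br}_P$ commutes naturally with tensor products, duals and the formation of endomorphism algebras. See [Th] for this theory and for the Dade group.

**Lemma 6.1** (Bouc [Bo]). Let $Z$ be a bounded complex of $p$-permutation $FG$-modules. Suppose that $\mathrm{Br}_PZ$ has no cohomology outside degree $0$, for every $p$-subgroup $P$. Then $Z$ is the direct sum of a contractible complex and a $p$-permutation module in degree $0$.

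*Proof.* Suppose that $f:M\to N$ is a map of $p$-permutation modules with every $\mathrm{Br}_Pf$ surjective. Induction on $|P|$ gives $f(M^P)=N^P$. Over a Sylow subgroup, $N$ is a permutation module, so $f$ has a section there. Averaging gives a section over $G$.

If the last nonzero term of $Z$ has positive degree, this applies to the differential into it, and we split off a contractible summand. Repeat, and argue dually in negative degrees. ∎

### The partition complex

Let $G=S_n$, and let $\Pi_n$ be the poset of proper nontrivial set partitions of $\{1,\dots,n\}$. We use two published results.

**(a)** The reduced cohomology of $\Pi_n$ is $\mathrm{Lie}(n)\otimes\mathrm{sgn}$, concentrated in degree $n-3$. This classical result holds integrally; see [Rob].

**(b)** ([AB], extending work of Arone, Dwyer and Lesh.) If a $p$-subgroup $P$ is not conjugate to any $E_k$, then $|\Pi_n|^P$ is contractible. If $P=E_k$ with $k\ge1$ and $n=mp^k$, then
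$$W:=N_G(P)/P\cong (P^m/P)\rtimes\Gamma,\qquad\Gamma=GL_k(\mathbb F_p)\times S_m,$$
and there is a $W$-equivariant equivalence
$$|\Pi_n|^P\simeq\mathrm{Ind}_\Gamma^W\big(|\mathrm{BT}_k|^\diamond\wedge|\Pi_m|^\diamond\big).$$
Here $\mathrm{BT}_k$ is the Tits building of $GL_k(\mathbb F_p)$ and $\diamond$ is unreduced suspension. For $m=1$, the right side means $|\mathrm{BT}_k|$.

Let $Y$ be the reduced cochain complex of $\Pi_n$, tensored with $\mathrm{sgn}$. It is a complex of $p$-permutation modules with cohomology $\mathrm{Lie}(n)$. The complex $\mathrm{Br}_PY$ is the reduced cochain complex of $\Pi_n^P$, tensored with $\mathrm{sgn}$. Let $H_P$ be its total cohomology.

By (a) and (b), $H_P=0$ unless $P$ is conjugate to some $E_k$. For $P=E_k$, it is nonzero and lies in the single degree
$$h(P)=n/p^k+k-3.\tag{9}$$
For $k\ge1$, we have
$$H_P\cong\mathrm{Ind}_\Gamma^W\big(\mathrm{St}'\boxtimes\mathrm{Lie}(m)\big).\tag{10}$$
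Here $\mathrm{St}'$ is the Steinberg module twisted by a linear character, so it is simple and projective. The signs on $S_m$ cancel because $\mathrm{sgn}^{p^k}=\mathrm{sgn}$ over $F$.

### Parts 1 and 2

Let $\mathcal E=\mathrm{End}_F^\bullet(Y)$. Each complex $\mathrm{Br}_P\mathcal E=\mathrm{End}_F^\bullet(\mathrm{Br}_PY)$ has cohomology only in degree $0$. By Lemma 6.1, $\mathcal E$ is split, and $\Lambda=H^0(\mathcal E)=\mathrm{End}_F\,\mathrm{Lie}(n)$ is a $p$-permutation module.

Because $\mathcal E$ is split, $\mathrm{Br}_P$ commutes with taking its cocycles, coboundaries and cohomology. The maps $\mathcal E^0\leftarrow Z^0(\mathcal E)\to\Lambda$ are homomorphisms of $G$-algebras. Therefore
$$\mathrm{Br}_P\Lambda\cong\mathrm{End}_F(H_P)\tag{11}$$
as $N_G(P)/P$-algebras. A summand with vertex $P$ forces $\mathrm{Br}_P\Lambda\neq0$. This proves part 1.

Part 2 is trivial for $k=0$, so let $P=E_k$ with $k\ge1$. The Brauer homomorphism maps the ideal $\mathrm{Tr}_P^G(\Lambda^P)$ onto $\mathrm{Tr}_1^W(\mathrm{End}_FH_P)$. Lifting idempotents gives a multiplicity-preserving bijection between the indecomposable summands of $\mathrm{Lie}(n)$ with vertex $P$ and the indecomposable projective summands of $H_P$. This is the Puig correspondence [Th, §§11, 19].

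It remains to find the projective summands of (10). Let $M$ be an indecomposable summand of $\mathrm{Lie}(m)$. Then $X=\mathrm{St}'\boxtimes M$ is indecomposable, and it is projective exactly when $M$ is. Put $U=P^m/P$, a normal $p$-subgroup of $W$.

- Suppose $X$ is projective. Every simple $FW$-module is inflated from $\Gamma=W/U$. By Frobenius reciprocity, the projective module $\mathrm{Ind}_\Gamma^WX$ has simple head, so it is indecomposable.
- Suppose $X$ is not projective. The $U$-coinvariants of $\mathrm{Ind}_\Gamma^WX$ are $X$, whereas those of a nonzero projective $FW$-module are nonzero and projective. So $\mathrm{Ind}_\Gamma^WX$ has no nonzero projective summand.

This proves part 2.

### Part 3

Let $P=E_k$ and $n=mp^k$. By part 1 and (11), the restriction of $\mathrm{Lie}(n)$ to $P$ is an endo-permutation module having a summand with vertex $P$. By Dade's theorem [Th, §28], it has only one such indecomposable summand up to isomorphism. That summand is therefore the source of every summand of $\mathrm{Lie}(n)$ with vertex $P$. We compute its class.

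For $R<P$, let $Y_R$ be the complex $F\to F[P/R]$ in degrees $0,1$, where $1$ maps to the sum of the cosets. Its cohomology is $\Omega_{P/R}^*$. Let $Y_P$ be $F$ in degree $1$. For $D,R\le P$, the cohomology of $\mathrm{Br}_DY_R$ lies in degree $1$ if $D\le R$, and in degree $0$ otherwise.

Every subgroup of $P$ acts freely, so (9) defines $h(D)$ for all $D\le P$. Define integers $b_R$ by $\sum_{R\ge D}b_R=h(D)$, and put $Z=\bigotimes_{R\le P}Y_R^{\otimes b_R}$, using duals for negative exponents.

Lemma 6.1 applies to $Y\otimes Z^*$ over $P$. Hence $\mathrm{Lie}(n)\otimes H(Z)^*$ is a permutation $FP$-module, and the class of the source is
$$[H(Z)]=-\sum_{R<P}b_R[\Omega_{P/R}].$$

Fix $R$ of index $p^r$, with $r\ge1$. If $|D:R|=p^i$, then $h(D)=mp^{r-i}+k-r+i-3$, and the Möbius function is $\mu(R,D)=(-1)^ip^{\binom i2}$. The $q$-binomial theorem gives
$$f(y):=\sum_{i=0}^r(-1)^ip^{\binom i2}\binom ri_{\!p}y^i=\prod_{i=0}^{r-1}(1-p^iy).$$
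Since $f(1)=0$, Möbius inversion gives
$$b_R=mp^rf(1/p)+f'(1)=mp^rf(1/p)-\prod_{i=1}^{r-1}(1-p^i).$$
The first term vanishes for $r\ge2$ and equals $m(p-1)$ for $r=1$. When $r=1$, the class $[\Omega_{P/R}]$ is zero for $p=2$ and has order $2$ for odd $p$. So the first term never contributes, and part 3 follows.

### Part 4

By part 2, we must decide when $\mathrm{Lie}^{\max}(m)\ne0$. This is clear for $m=1$.

Suppose $m$ is not a power of $p$. Since $Q(1)=0$, the module $\mathfrak b'(m)$ in (2) lies in the second derived subalgebra of $\mathrm{Lie}$. The left-normed bracket $[x_1,\dots,x_m]$ does not, since it takes a nonzero value on the two-dimensional nonabelian Lie algebra. Hence $Q(m)$ is a nonzero projective submodule of $\mathrm{Lie}(m)$.

Suppose $m\ge5$ is a power of $p$, and take $\ell$ as in Section 5. Then $\ell$ and $m-\ell$ are distinct, and neither is a power of $p$. So $Q(\ell)$ and $Q(m-\ell)$ are nonzero. They give a two-letter Lyndon word of arity $m$, whence $C(m)\ne0$.

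The remaining cases are $(p,m)=(2,2),(2,4),(3,3)$. Here $\mathrm{Lie}(m)$ has dimension $1,6,2$ respectively, while a Sylow $p$-subgroup of $S_m$ has order $2,8,3$. So there is no nonzero projective summand. ∎
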